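# Local Superlinear Convergence of Sequential Quadratic Programming with Powell's Damped BFGS Update

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard sequential quadratic programming method replaces the Hessian of the Lagrangian by a positive definite matrix, maintained with Powell's damped BFGS formula. Whether this method converges locally under the usual second-order sufficient conditions, which allow an indefinite Hessian, is a question that goes back to 1978. We prove that it does, for every positive definite initial matrix and with no hypothesis on the iterates or matrices it generates. With unit steps, or with an $\ell_1$ line search and second-order corrections, $k$ iterations reduce the error by a factor $k^{-(1/2-o(1))k}$. Hence $\mathcal O(\log(1/\epsilon)/\log\log(1/\epsilon))$ iterations reach an $\epsilon$-stationary point. With plain backtracking the convergence is R-linear. We also show that R-superlinear cannot be improved to Q-superlinear: on a smooth problem in two variables, the matrices are unbounded and the method stalls for arbitrarily many consecutive iterations.

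## 1 Introduction

We study the nonlinear program
$$\min_{x\in\mathbb R^n} f(x)\quad\text{s.t.}\quad c(x)=0, \tag{1.1}$$
where $f:\mathbb R^n\to\mathbb R$ and $c:\mathbb R^n\to\mathbb R^m$ are smooth and possibly non-convex. Its Lagrangian is $\mathcal L(x,\lambda)=f(x)+\lambda^\top c(x)$. We call $x$ an $\epsilon$-first-order stationary point ($\epsilon$-FOSP) if, for some $\lambda$,
$$\|\nabla_x\mathcal L(x,\lambda)\|\le\epsilon\quad\text{and}\quad\|c(x)\|_1\le\epsilon. \tag{1.2}$$

One wants two guarantees from a method for (1.1): a bound on the work needed to reach (1.2), and fast convergence near a solution. Dimou and O'Neill [9] recently gave both for a sequential cubic programming method. Their local result assumes the linear independence constraint qualification (LICQ) and second-order sufficiency, and it uses the exact Hessian of the Lagrangian. They leave Hessian approximations to future work, and they suggest carrying their insights over to standard sequential quadratic programming (SQP) frameworks.

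In the standard framework, the basic local question has remained open. The SQP method of Han [11, 12] and Powell [17] uses only first derivatives and keeps a positive definite approximation $B_k$ of the Hessian by a damped BFGS update. It is the textbook quasi-Newton SQP method [16, Chapter 18] and the basis of codes such as SLSQP [14]. At a solution, however, the Hessian is positive definite only on the null space of the constraint Jacobian. In general, then, $B_k$ cannot approach it, and the classical bounded deterioration argument does not apply.

Powell [18] proved an R-superlinear rate under a priori hypotheses on the generated sequence, including its convergence. The absence of a local convergence proof is discussed in the survey [1], and to our knowledge none has appeared since.

### 1.1 Contributions

We settle this question under the conditions at the solution that [9] uses for exact Hessians.

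1. **Local convergence.** For every $B_0\succ0$, the method converges from all starting points sufficiently close to a solution $x^*$. This holds with unit steps and with an $\ell_1$ line search (Theorem 4.1).
2. **An explicit rate.** With unit steps, or with a line search and second-order corrections,
$$\|x_k-x^*\|\le\Big(\frac{C\log^3(k+2)}{k}\Big)^{k/2}\|x_0-x^*\|.$$
Up to the logarithm, this has the form of the known non-asymptotic bounds for unconstrained BFGS [13, 19]. For unit steps it extends to inequality constraints under strict complementarity (Corollary 4.6).
3. **No Q-rate is possible.** The matrices $B_k$ can be unbounded, and the convergence can fail to be $\ell$-step Q-superlinear for every $\ell$ (Theorem 5.1).

The third result explains the difficulty: $B_k$ really does degenerate, so one must show that the error shrinks faster. A step that is far from tangential to the constraints can occur only after the error has been raised to a power close to $3/2$. Direct estimates allow such a step to raise the condition number of $B_k$ to a higher power, which is useless.

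The new ingredient is Lemma 3.1. For *any* symmetric matrix $G$, the damped update along $(s,Gs)$ preserves the inequality $G\preceq PB$, and it shrinks the slack $PB-G$ by at most a constant factor. Consequently, after $j$ non-tangential steps the condition number is at most $e^{\mathcal O(j^2)}$, while the error is doubly exponentially small in $j$.

### 1.2 Related work

Table 1 summarizes the closest local results. In it, $H$ is the Hessian of the Lagrangian at the solution.

| Paper | Matrix in the subproblem | Hypotheses beyond LICQ and sufficiency | Rate |
|---|---|---|---|
| **This work** | Powell's update | $x_0$ near $x^*$ | $k^{-(1/2-o(1))k}$ |
| [18] | Powell's update | a priori conditions, including $x_k\to x^*$ | R-superlinear |
| [2, 11] | undamped DFP or BFGS | $H\succ0$; $x_0$ near $x^*$; $B_0$ near $H$ | Q-superlinear |
| [7, 15] | reduced Hessian updates | $x_0$ near $x^*$; accurate initial matrix | two-step Q-superlinear |
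| [9] | exact Hessian | $x_k\to x^*$ | Q-quadratic |

*Table 1: Local results for (1.1).*

Most earlier work deals with indefiniteness by changing the algorithm. Reduced Hessian methods update only a null-space block [5, 7, 15]. They need not be one-step Q-superlinear [3, 20]. Other methods add an augmented Lagrangian term to the secant equation [6]. A local linear rate for a different method was recently obtained in [8].

We use three ideas from this literature.

- The separation of nearly tangential steps from the others appears in [15, 18].
- For positive definite $G$ and no damping, the preservation of spectral bounds goes back to Fletcher [10]; see also [19].
- The potential in Lemma 3.3 is that of Rodomanov and Nesterov [19], a relative of the one introduced by Byrd and Nocedal [4].

### 1.3 Organization

Section 2 describes the method. Section 3 analyzes the damped update for a fixed indefinite Hessian. Section 4 proves local convergence and the complexity bound. Section 5 constructs the counterexample to Q-superlinear convergence, and Section 6 lists open questions. A technical estimate is proved in Appendix A.

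### 1.4 Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\mathcal N(\cdot)$ for a null space. For symmetric $G$, we put $G[x]:=x^\top Gx$, and $\|x\|_G:=G[x]^{1/2}$ if $G\succ0$. For $B\succ0$, let
$$\kappa(B):=\max\{2,\|B\|,\|B^{-1}\|\}.$$
At an iterate $x_k$, we write $g_k:=\nabla f(x_k)$, $c_k:=c(x_k)$ and $A_k:=\nabla c(x_k)^\top$. Logarithms are natural.

## 2 Sequential Quadratic Programming Method

Given $x_k$ and $B_k\succ0$, the direction $d_k$ minimizes $g_k^\top d+\frac12B_k[d]$ subject to $c_k+A_kd=0$. Together with its multiplier $\lambda_{k+1}$, it solves
$$B_kd_k+A_k^\top\lambda_{k+1}=-g_k,\qquad A_kd_k=-c_k. \tag{2.1}$$

### 2.1 The damped update

Fix $\gamma\in(0,1)$; Powell's choice is $\gamma=1/5$. For $B\succ0$, $s\ne0$ and $y\in\mathbb R^n$, let
$$\theta:=\begin{cases}1&\text{if }s^\top y\ge\gamma B[s],\\[2pt] \dfrac{(1-\gamma)B[s]}{B[s]-s^\top y}&\text{otherwise,}\end{cases}\qquad r:=\theta y+(1-\theta)Bs.$$
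Then $\theta\in(0,1]$ and $\sigma:=s^\top r=\max\{s^\top y,\gamma B[s]\}$. The updated matrix is
$$B_+=\mathcal U(B,s,y):=B-\frac{Bss^\top B}{B[s]}+\frac{rr^\top}{\sigma}. \tag{2.2}$$
The update is called *damped* if $\theta<1$. It does not change when $s$ and $y$ are scaled by a common nonzero factor.

The standard BFGS identities give $B_+\succ0$, $B_+s=r$, $\det B_+=(\sigma/B[s])\det B$, and
$$B_+[x]=\min_{t\in\mathbb R}B[x+ts]+\frac{(r^\top x)^2}{\sigma}, \tag{2.3}$$
$$B_+^{-1}[x]=B^{-1}\Big[x-\frac{s^\top x}{\sigma}r\Big]+\frac{(s^\top x)^2}{\sigma}. \tag{2.4}$$

### 2.2 Merit function and second-order corrections

Let $\varphi_k(x):=f(x)+\mu_k\|c(x)\|_1$ and $D_k:=g_k^\top d_k-\mu_k\|c_k\|_1$, and fix $\eta\in(0,1/2)$. We consider three rules for the step $s_k$.

**(U) Unit steps.** Take $s_k=d_k$.

**(L) Line search.** Take $s_k=\alpha_kd_k$, where $\alpha_k$ is the first of $1,\frac12,\frac14,\dots$ for which $\varphi_k(x_k+\alpha_kd_k)\le\varphi_k(x_k)+\eta\alpha_kD_k$.

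**(C) Line search with correction.** Proceed as in (L), but if $\alpha_k=1$ is rejected, first compute
$$w_k:=-A_k^\top(A_kA_k^\top)^{-1}c(x_k+d_k).$$
If $\varphi_k(x_k+d_k+w_k)\le\varphi_k(x_k)+\eta D_k$, take $s_k=d_k+w_k$. Otherwise continue backtracking.

We set $\alpha_k:=1$ for unit and corrected steps. The correction is the usual remedy for the Maratos effect [16, Chapter 15], and it is also used in [9].

### 2.3 The algorithm

> **Algorithm 1.** Input: $x_0$ and $B_0\succ0$. For $k=0,1,\dots$:
> 1. Solve (2.1), and stop if $d_k=0$.
> 2. Choose $s_k$ by rule (U), (L) or (C), and set $x_{k+1}=x_k+s_k$.
> 3. Set $y_k=\nabla_x\mathcal L(x_{k+1},\lambda_{k+1})-\nabla_x\mathcal L(x_k,\lambda_{k+1})$ and $B_{k+1}=\mathcal U(B_k,s_k,y_k)$.

There is no resetting, skipping or safeguarding of $B_k$.

## 3 The update for an indefinite Hessian

The following assumptions concern a point $(x^*,\lambda^*)$ with $\nabla_x\mathcal L(x^*,\lambda^*)=0$ and $c(x^*)=0$.

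**(F1)** *The functions $f$ and $c$ have Lipschitz continuous second derivatives near $x^*$.*

**(F2)** *The Jacobian $A_*:=\nabla c(x^*)^\top$ has full row rank.*

**(F3)** *The matrix $H:=\nabla^2_{xx}\mathcal L(x^*,\lambda^*)$ is positive definite on $\mathcal N(A_*)$.*

**(F4)** *Under rules (L) and (C), $\mu_k\in[\mu_{\min},\mu_{\max}]$ for all $k$, where $\mu_{\min}>\|\lambda^*\|_\infty$.*

By (F3) and Finsler's lemma, $H+tA_*^\top A_*\succ0$ for some $t>0$. The system (2.1), the update (2.2) and the acceptance tests are invariant under affine changes of variables. The only properties of $w_k$ that we use are $A_kw_k=-c(x_k+d_k)$ and $\|w_k\|=\mathcal O(\|c(x_k+d_k)\|)$, and these are invariant too. In Sections 3 and 4 we may therefore assume
$$x^*=0,\qquad H+R=I,\qquad\text{where } R:=tA_*^\top A_*\succeq0. \tag{3.1}$$
Let $Z$ be an orthonormal basis of $\mathcal N(A_*)$. Then $RZ=0$ and $HZ=Z$.

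The first lemma makes no definiteness assumption on $G$.

**Lemma 3.1.** *Let $G$ be symmetric, $B\succ0$, $s\ne0$ and $B_+=\mathcal U(B,s,Gs)$.*

*(i) If $P\ge2$ and $PB-G\succeq0$, then $PB_+-G\succeq\dfrac{\gamma}{6P}(PB-G)$.*

*(ii) If $G=I$, then $\kappa(B_+)\le\kappa(B)$.*

*Proof.* Let $\tilde G:=\theta G+(1-\theta)B$, so that $r=\tilde Gs$ and $\sigma=\tilde G[s]>0$. Fix $x$ and put $\omega:=r^\top x/\sigma$. Completing the square gives
$$\tilde G[x+ts]=\tilde G[x]-\sigma\omega^2+\sigma(t+\omega)^2. \tag{3.2}$$

(i) Put $X:=PB-G$ and $\tilde P:=1+\theta(P-1)\le P$. Then
$$\tilde PB=\theta X+\tilde G,\qquad \tilde G=\frac{\tilde P}{P}G+\frac{1-\theta}{P}X.$$
Multiply (2.3) by $\tilde P$, and substitute these two relations and (3.2). The result is
$$\frac{\tilde P}{P}(PB_+-G)[x]=\frac{1-\theta}{P}X[x]+\min_t\Big\{\theta X[x+ts]+\sigma(t+\omega)^2+(\tilde P-1)\sigma\omega^2\Big\}.$$

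Since $\tilde P-1\ge\theta$, the last two terms in braces sum to at least $\theta\sigma t^2/2$. Moreover, $\theta X[s]=\tilde PB[s]-\sigma\le P\sigma/\gamma$. The expression in braces is therefore at least
$$\frac{\gamma\theta^2}{2P}\big(X[x+ts]+X[ts]\big)\ge\frac{\gamma\theta^2}{4P}X[x].$$
Thus the right-hand side is at least $\frac{\gamma}{4P}(1-\theta+\theta^2)X[x]\ge\frac{\gamma}{6P}X[x]$. This proves (i), because $\tilde P\le P$.

(ii) Let $\kappa:=\kappa(B)$. Part (i) with $P=\kappa$ gives $\kappa B_+\succeq I$. Next, put $Q:=\kappa/(\theta+(1-\theta)\kappa)\ge1$. From $B\preceq\kappa I$ we get $B\preceq Q\tilde G$ and $Q\tilde G\preceq\kappa I$. Taking $t=-\omega$ in (2.3) and (3.2) yields
$$B_+[x]\le Q\big(\tilde G[x-\omega s]+\sigma\omega^2\big)=Q\tilde G[x]\le\kappa\|x\|^2.\qquad\square$$

The slack in the inequality $H\preceq PB$ limits the damage that one update can do. The dependence on $\kappa(B)$ below is linear.

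**Lemma 3.2.** *Suppose $H+\delta R\preceq PB$, with $\delta\in(0,1]$ and $P\ge2$. Then, for every $s\ne0$,*
$$\kappa\big(\mathcal U(B,s,Hs)\big)\le C\delta^{-2}\kappa(B),$$
*where $C$ depends only on $P$, $\gamma$ and $\|H\|$.*

*Proof.* Let $\|s\|=1$, $\tau:=H[s]$ and $\kappa:=\kappa(B)$. By (3.1), $PB[s]\ge\tau+\delta(1-\tau)$, so $PB[s]+|\tau|\ge\delta$. We claim that
$$\frac\theta\sigma\le\Theta:=\frac{P+1}{\gamma\delta}.$$
If the update is undamped, then $\sigma=\tau\ge\gamma B[s]$, so $\delta\le(P/\gamma+1)\sigma$. If it is damped, then $\tau<\gamma B[s]$. For either sign of $\tau$, this gives $\delta\le\frac{P+1}{1-\gamma}(B[s]-\tau)$, while $\theta/\sigma=\frac{1-\gamma}{\gamma(B[s]-\tau)}$. The claim follows in both cases.

By (2.3), the Cauchy–Schwarz inequality and $\sigma\ge\gamma B[s]$,
$$B_+[x]\le B[x]+\frac{2\theta^2(x^\top Hs)^2+2(x^\top Bs)^2}{\sigma}\le\big((1+2/\gamma)\kappa+2\Theta\|H\|^2\big)\|x\|^2.$$

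For the inverse, use (2.4) together with $(s^\top x)^2\le B[s]\,B^{-1}[x]$. Bounding the two parts of $r$ separately, we get
$$\Big\|x-\frac{s^\top x}{\sigma}r\Big\|_{B^{-1}}\le\big(1+\Theta\|H\|+1/\gamma\big)\sqrt\kappa\,\|x\|,\qquad\frac{(s^\top x)^2}{\sigma}\le\frac\kappa\gamma\|x\|^2.\qquad\square$$

Now suppose that $s=Zu$ is tangential. Then $Hs=s$, and the reduced matrix $M:=Z^\top BZ$ obeys the same update:
$$Z^\top\,\mathcal U(B,Zu,HZu)\,Z=\mathcal U(M,u,u).$$
We measure its accuracy by
$$\psi(M):=\operatorname{tr}M^{-1}+\log\det M-(n-m)\ge0.$$
It is essential that $\psi$ grows only logarithmically with the large eigenvalues of $M$.

**Lemma 3.3.** *Let $M\succeq I/P$ with $P\ge2$, and let $\|u\|=1$. Put $M_+:=\mathcal U(M,u,u)$, $a:=M[u]$ and $\Delta:=\psi(M)-\psi(M_+)$. Then $\Delta\ge0$, and there is a constant $C=C(P,\gamma)$ such that:*

*(i) $\|Mu-\alpha u\|_{M_+^{-1}}\le(1-\alpha+C\sqrt\Delta)\sqrt a$ for every $\alpha\in(0,1]$;*

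*(ii) $\Delta\ge(1-a)^2/C$ if $a\le1$.*

*Proof.* Put $z:=u-Mu/a$ and $b:=M^{-1}[u]-1/a$. Then
$$u^\top z=0,\qquad M^{-1}[z]=u^\top M^{-1}z=b\in[0,P].$$
Since $\sigma=\theta+(1-\theta)a$, we have
$$r=\theta z+\frac\sigma aMu,\qquad Mu-\alpha u=\Big(1-\frac\alpha a\Big)Mu-\alpha z.$$
Inserting these into (2.4) and the determinant formula gives
$$\Delta=\log\frac a\sigma+\frac1a-\frac1\sigma+b\,\frac\theta\sigma\Big(2-\frac\theta\sigma\Big), \tag{3.3}$$
$$M_+^{-1}[Mu-\alpha u]=\Big(\alpha+\frac{\theta(a-\alpha)}{\sigma}\Big)^2b+\frac{(a-\alpha)^2}{\sigma}. \tag{3.4}$$

*1st case ($a>1/\gamma$).* The update is damped, and $\sigma=\gamma a>1$. By (3.3), $\Delta\ge\log(1/\gamma)-(1-\gamma)>0$. The quantity in (3.4) is at most $(1+1/\gamma)^2P+a/\gamma\le Ca$. These two bounds give (i).

*2nd case ($1/P\le a\le1/\gamma$).* Here $\theta=\sigma=1$, so
$$\Delta=(\log a+1/a-1)+b\ge(a-1)^2/C+b.$$
This proves (ii). By (3.4),
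$$\frac{\|Mu-\alpha u\|_{M_+^{-1}}}{\sqrt a}\le\sqrt{ab}+\frac{|a-\alpha|}{\sqrt a}\le1-\alpha+C\big(\sqrt b+|a-1|\big),$$
which proves (i). $\square$

## 4 Local convergence and complexity

Let $E_k:=\|x_k-x^*\|+\|\lambda_{k+1}-\lambda^*\|$. Our main result is the following.

**Theorem 4.1.** *Suppose that (F1)–(F4) hold, and let $K\ge2$. There are constants $\bar\rho>0$, $C>0$ and $\bar q\in(0,1)$ with the following property. If $\|x_0-x^*\|\le\bar\rho$ and $\kappa(B_0)\le K$, then Algorithm 1 is well defined, it can stop only at $x^*$, and:*

*(i) under each of the rules (U), (L) and (C),*
$$E_k\le C\bar q^{\,k}\|x_0-x^*\|\qquad(k\ge0);$$

*(ii) under the rules (U) and (C),*
$$E_k\le\Big(\frac{C\log^3(k+2)}{k}\Big)^{k/2}\|x_0-x^*\|\qquad(k\ge1).$$

The constants depend only on $K$, on the parameters of the algorithm, on $H$, $A_*$ and $\lambda^*$, and on the neighborhood and derivative bounds in (F1). Throughout this section, $C$ denotes a constant of this kind whose value may change from line to line.

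### 4.1 Local convergence

We use the normalization (3.1), enlarging $K$ by a constant factor to account for the change of variables. Set
$$P:=2K,\quad\kappa_k:=\kappa(B_k),\quad M_k:=Z^\top B_kZ,\quad p_k:=Z^\top x_k,\quad\nu_k:=\|p_k\|_{M_k^{-1}}.$$

Call iteration $k$ *tangential* if $k\ge1$ and $\|c_k\|\le\|x_k\|^{4/3}$, and *normal* otherwise. Let $0=k_1<k_2<\cdots$ be the normal iterations. *Phase $j$* consists of the iterations $k_j\le k<k_{j+1}$; the last phase, if there is one, may be infinite. Put $\rho_j:=\|x_{k_j}\|$.

For a large constant $C_0$, define
$$\Lambda_k:=C_0\kappa_k^{C_0},\qquad\zeta_k:=\Lambda_k\|x_k\|^{1/3}.$$
When $\zeta_k$ is small, iteration $k$ is a small perturbation of the situation of Section 3.

**Lemma 4.2.** *The constant $C_0$ can be chosen so that, if $0<\zeta_k\le1$, then iteration $k$ is well defined, $d_k\ne0$, and the following hold.*

*(i) $\|x_{k+1}\|+\|\lambda_{k+1}-\lambda^*\|\le\Lambda_k\|x_k\|$ and $\|c_{k+1}\|\le\Lambda_k\|x_k\|^2$.*

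*(ii) There is a unit vector $\bar s$, lying in $\mathcal N(A_*)$ if $k$ is tangential, such that $\bar B:=\mathcal U(B_k,\bar s,H\bar s)$ satisfies*
$$e^{-\zeta_k}\bar B\preceq B_{k+1}\preceq e^{\zeta_k}\bar B.$$

*(iii) If $k$ is tangential and $M_k\succeq I/P$, then $\|x_k\|\le\Lambda_k\nu_k$, and there is $\Delta_k\ge0$ with*
$$\psi(M_{k+1})\le\psi(M_k)-\Delta_k+C\zeta_k,\qquad\nu_{k+1}\le\big(\beta+C\sqrt{\Delta_k+\zeta_k}\big)\nu_k.$$
*Here $\beta=0$ under (U) and (C), and $\beta\in(0,1)$ is a constant under (L).*

*Proof.* We drop the index $k$, and write $\varepsilon:=\|x\|$ and $\lambda:=\lambda_{k+1}$. Let $\tilde{\mathcal O}(z)$ denote a quantity of norm at most $C\kappa^Cz$, with $C$ independent of $C_0$. Once $C_0\ge C$, a term $\tilde{\mathcal O}(\varepsilon^{1/3})$ has norm at most $(C/C_0)\zeta$. By enlarging $C_0$, we can thus make each of the finitely many such terms below smaller than any fixed multiple of $\zeta$.

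*Step 1: the direction.* By (F1), $A=A_*+\mathcal O(\varepsilon)$, so $A$ has full row rank by (F2). The system (2.1) reads
$$Bd+A^\top(\lambda-\lambda^*)=-Hx+\mathcal O(\varepsilon^2),\qquad Ad=-c=-A_*x+\mathcal O(\varepsilon^2). \tag{4.1}$$
The component of $d$ orthogonal to $\mathcal N(A)$ is $\mathcal O(\varepsilon)$. Multiplying the first equation by the other component shows that $\|d\|\le C\kappa^2\varepsilon$. The first equation then gives $\lambda-\lambda^*=\tilde{\mathcal O}(\varepsilon)$.

Since $Z^\top H=Z^\top$ and $AZ=\mathcal O(\varepsilon)$, multiplying the first equation by $Z^\top$ gives
$$p=-Z^\top Bd+\tilde{\mathcal O}(\varepsilon^2). \tag{4.2}$$
Together with the second equation of (4.1), this yields $\varepsilon\le C\kappa\|d\|+\tilde{\mathcal O}(\varepsilon^2)$. Hence
$$\varepsilon\le C\kappa\|d\|, \tag{4.3}$$
and in particular $d\ne0$.

*Step 2: the step.* Under (L) and (C), relation (2.1), assumption (F4) and Step 1 give
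$$D=-B[d]+\lambda^\top c-\mu\|c\|_1\le-B[d]-\|c\|_1/C. \tag{4.4}$$
For $\alpha\in(0,1]$ we have $c(x+\alpha d)=(1-\alpha)c+\mathcal O(\alpha^2\|d\|^2)$, and therefore
$$\varphi(x+\alpha d)\le\varphi(x)+\alpha D+C\alpha^2\|d\|^2. \tag{4.5}$$
So backtracking terminates.

If the unit step is rejected, then (4.4) and (4.5) imply $\|c\|\le C\|d\|^2$. The correction satisfies $w=\mathcal O(\|d\|^2)$ and $c(x+d+w)=\mathcal O(\|d\|^3)$. Under every rule, then,
$$\|c_{k+1}\|\le C\|d\|^2,\qquad\|s-\alpha d\|\le C\alpha\|d\|^2. \tag{4.6}$$
With Step 1, this proves (i).

*Step 3: the matrix.* Integrating $\nabla^2_{xx}\mathcal L(\cdot,\lambda)$ along the step gives $y=Hs+\tilde{\mathcal O}(\varepsilon\|s\|)$. If $k$ is normal, take $\bar s:=s/\|s\|$. If $k$ is tangential, then by (4.3),
$$\|A_*d\|\le\varepsilon^{4/3}+C\varepsilon\|d\|=\tilde{\mathcal O}(\varepsilon^{1/3}\|d\|).$$
There is thus a unit vector $u$ with
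$$d/\|d\|=Zu+\tilde{\mathcal O}(\varepsilon^{1/3}), \tag{4.7}$$
and we take $\bar s:=Zu$.

In both cases, by (4.6), the pair $(s,y)/\|s\|$ is within $\tilde{\mathcal O}(\varepsilon^{1/3})$ of $(\bar s,H\bar s)$. Lemma A.1 gives $B_{k+1}-\bar B=\tilde{\mathcal O}(\varepsilon^{1/3})$ and $\bar B^{-1}=\tilde{\mathcal O}(1)$. This proves (ii).

*Step 4: tangential iterations.* Since $A_*x=\mathcal O(\varepsilon^{4/3})$, we have $\varepsilon\le2\|p\|\le2\sqrt\kappa\,\nu$. (When $m=n$, this shows that no such iteration occurs.)

Let $\bar M:=Z^\top\bar BZ=\mathcal U(M,u,u)$, $a:=M[u]\ge1/P$ and $\Delta_k:=\psi(M)-\psi(\bar M)$. Lemma 3.1(i) gives $\bar M\succeq I/P$. Hence (ii) implies $\psi(M_{k+1})\le\psi(\bar M)+C\zeta$.

By (4.2), (4.3), (4.6) and (4.7),
$$p=-\|d\|\big(Mu+\tilde{\mathcal O}(\varepsilon^{1/3})\big),\qquad p_{k+1}=-\|d\|\big(Mu-\alpha u+\tilde{\mathcal O}(\varepsilon^{1/3})\big).$$
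In particular, $\nu=\|d\|(\sqrt a+\tilde{\mathcal O}(\varepsilon^{1/3}))$. Part (ii) and Lemma 3.3(i) now give
$$\nu_{k+1}\le\big(1-\alpha+C\sqrt{\Delta_k+\zeta}\big)\nu.$$

It remains to bound $1-\alpha$. Under (U) it is zero. Under (L), we have $-D\ge B[d]\ge\|d\|^2/(2P)$. By (4.5), $\alpha$ is then at least a constant $1-\beta>0$.

Under (C), expand $\mathcal L(\cdot,\lambda)$ around $x$, where its gradient is $-Bd$. Using the estimates for $w$ from Step 2, we obtain
$$\varphi(x+d+w)-\varphi(x)=D+\tfrac12H[d]+\tilde{\mathcal O}(\varepsilon\|d\|^2).$$
If $\alpha<1$, the corrected step was rejected. Since $H\preceq I$, it follows that
$$(1-\eta)B[d]\le\big(\tfrac12+\tilde{\mathcal O}(\varepsilon)\big)\|d\|^2.$$
As $\eta<1/2$, relation (4.7) gives $a\le a_0$ for a constant $a_0<1$. By Lemma 3.3(ii), $\Delta_k\ge1/C$ in this case, so $1-\alpha\le C\sqrt{\Delta_k}$. This proves (iii). $\square$

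From now on $C_0$ is fixed. Call $k$ *safe* if iterations $0,\dots,k-1$ have been carried out and
$$\Sigma_k:=\zeta_0+\dots+\zeta_{k-1}\le\log2.$$
The next lemma shows that the matrices degenerate slowly, and essentially only at normal iterations.

**Lemma 4.3.** *Let $k$ be safe, and let $j$ be the number of normal iterations before $k$. Then $M_k\succeq I/P$ and $\kappa_k\le e^{C(j^2+1)}$.*

*Proof.* Put $\chi:=\gamma/(6P)$ and $P_k:=Ke^{\Sigma_k}\in[2,P]$. Let $C_1\ge1$ be the constant of Lemma 3.2 for the value $P$. Define $K_0:=K$ and $K_{j+1}:=C_1\chi^{-2j}K_j$, so that $\log K_j=\mathcal O(j^2+1)$. We prove by induction on $k$ that
$$H+\chi^jR\preceq P_kB_k,\qquad\kappa_k\le e^{\Sigma_k}K_j. \tag{4.8}$$
Restricting the first inequality to $\mathcal N(A_*)$ then gives $M_k\succeq I/P$.

For $k=0$, (4.8) follows from $H+R=I$. Assume (4.8) at $k$, let $k+1$ be safe, and take $\bar s$ and $\bar B$ from Lemma 4.2(ii).

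If $k$ is tangential, then $(H+\chi^jR)\bar s=H\bar s=\bar s$. Apply Lemma 3.1(i) with $G=H+\chi^jR$, and Lemma 3.1(ii) with $G=I$. These give
$$H+\chi^jR\preceq P_k\bar B,\qquad\kappa(\bar B)\le\kappa_k.$$

If $k$ is normal, apply Lemma 3.1(i) with $G=H$, and Lemma 3.2 with $\delta=\chi^j$. These give
$$P_k\bar B-H\succeq\chi(P_kB_k-H)\succeq\chi^{j+1}R,\qquad\kappa(\bar B)\le C_1\chi^{-2j}\kappa_k.$$

In both cases, passing from $\bar B$ to $B_{k+1}$ costs a factor $e^{\zeta_k}$. This proves (4.8) at $k+1$. $\square$

Next we estimate the error within one phase.

**Lemma 4.4.** *Let $k=k_j+i$ belong to phase $j$, and let $k+1$ be safe. Then, for every $q\in(\beta,1)$,*
$$\|x_k\|\le q^{\,i-1}\exp\Big(\frac{Cj^2}{(q-\beta)^2}\Big)\rho_j, \tag{4.9}$$
*with $C$ independent of $q$. If moreover $k+1=k_{j+1}$, then*
$$\rho_{j+1}\le\Lambda_k\|x_k\|^{3/2}\le\|x_k\|. \tag{4.10}$$

*Proof.* The bound (4.9) is trivial for $i=0$, so let $i\ge1$. By Lemmas 4.3 and 4.2(i),
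$$\psi(M_{k_j+1})\le Cj^2,\qquad\nu_{k_j+1}\le e^{Cj^2}\rho_j.$$
Since $\psi\ge0$, summing the first inequality of Lemma 4.2(iii) gives
$$\sum_{k_j<l<k}(\Delta_l+\zeta_l)\le Cj^2.$$

For all $z\ge0$ we have
$$\beta+\sqrt z\le q\max\Big\{1,\frac{\sqrt z}{q-\beta}\Big\}\le q\exp\Big(\frac z{(q-\beta)^2}\Big).$$
Apply this to the second inequality of Lemma 4.2(iii), and multiply over $k_j<l<k$. Then use $\|x_k\|\le\Lambda_k\nu_k\le e^{Cj^2}\nu_k$. This gives (4.9).

If iteration $k+1$ is normal, then $\rho_{j+1}^{4/3}<\|c_{k+1}\|\le\Lambda_k\|x_k\|^2$. Together with $\Lambda_k\|x_k\|^{1/2}\le\zeta_k\le1$, this gives (4.10). $\square$

*Proof of Theorem 4.1.* Let $q_0:=(1+\beta)/2$.

*Every index is safe.* The index $0$ is safe. Suppose that $k$ is safe, and let $l=k_j+i<k$ lie in phase $j$. By (4.9),
$$\|x_l\|\le q_0^{\,i}e^{Cj^2}\rho_j. \tag{4.11}$$
By (4.10), $\rho_{j+1}\le e^{Cj^2}\rho_j^{3/2}$ for every completed phase.

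Choose $\bar\rho\le1/e$ so small that, for the constant in this last bound, $e^{Cj^2}\bar\rho^{\,(5/4)^{j-1}/4}\le1$ for all $j\ge1$. Induction on $j$ then gives
$$\rho_j\le\rho_1^{(5/4)^{j-1}}. \tag{4.12}$$

By Lemmas 4.2(i) and 4.3,
$$\zeta_{l+1}\le\Lambda_{l+1}(\Lambda_l\|x_l\|)^{1/3}\le e^{Cj^2}q_0^{\,i/3}\rho_j^{1/3}.$$
Summing over $l<k$, we obtain
$$\Sigma_{k+1}\le C\bar\rho^{1/3}+\sum_{j\ge1}e^{Cj^2}\bar\rho^{\,(5/4)^{j-1}/3}.$$
The right-hand side does not depend on $k$, and it tends to zero with $\bar\rho$. We fix $\bar\rho$ so that it is at most $\log2$.

If $x_k=0$, then $d_k=0$ and $\lambda_{k+1}=\lambda^*$, so the algorithm stops at $x^*$. Otherwise Lemma 4.2 applies, and $k+1$ is safe.

*The rate.* Let $k$ lie in phase $J$. Lemmas 4.2(i) and 4.3 give $E_k\le e^{CJ^2}\|x_k\|$. Chain (4.9) and (4.10) over the phases $1,\dots,J$, and use $q^{-2J}\le\exp(J/(q-\beta)^2)$. For every $q\in(\beta,1)$ this gives
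$$E_k\le q^k\exp\Big(\frac{CJ^3}{(q-\beta)^2}\Big)\|x_0\|. \tag{4.13}$$
Put $L_k:=9\log(k+2)$ and consider two cases.

*1st case ($J\le L_k$).* Taking $q=q_0$ in (4.13) proves (i), for any fixed $\bar q\in(q_0,1)$. Now let $\beta=0$. If $L_k^3<k$, the choice $q^2=L_k^3/k$ gives
$$E_k\le\big(e^{2C}L_k^3/k\big)^{k/2}\|x_0\|,$$
which is (ii). For the finitely many $k$ with $L_k^3\ge k$, (ii) follows from (i) by enlarging $C$.

*2nd case ($J>L_k$).* Here $(5/4)^J\ge(k+2)^2$. By (4.11), (4.12) and $\rho_1\le1/e$,
$$E_k\le\exp\big(CJ^2+1-(5/4)^{J-1}\big)\|x_0\|\le Ce^{-2(k+2)^2/5}\|x_0\|.$$
This implies both (i) and (ii). $\square$

### 4.2 Complexity and extensions

The residuals in (1.2) at $(x_k,\lambda_{k+1})$ are $\mathcal O(E_k)$. Theorem 4.1 therefore gives the following bounds.

**Corollary 4.5.** *Under the hypotheses of Theorem 4.1, Algorithm 1 with rule (U) or (C) reaches an $\epsilon$-FOSP within*
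$$(2+o(1))\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}$$
*iterations as $\epsilon\to0$. With rule (L), it does so within $\mathcal O(\log(1/\epsilon))$ iterations.*

**Corollary 4.6.** *Add inequality constraints to (1.1), and their linearizations to the quadratic subproblem. Let $(x^*,\lambda^*)$ be a KKT point with strict complementarity. Suppose that (F1) holds for all functions, and that (F2)–(F3) hold for the active constraints. Then Theorem 4.1 holds for rule (U).*

*Proof.* Run Algorithm 1 on the problem in which the active constraints are equalities and the others are dropped. By Theorem 4.1(i), the quantities $\|x_k-x^*\|$, $\|d_k\|$ and $\|\lambda_{k+1}-\lambda^*\|$ are at most $C\bar\rho$ for all $k$.

For small $\bar\rho$, the dropped linearized constraints thus hold strictly, and the multipliers of the active inequalities have the correct sign. So $d_k$ is the unique solution of the full, strictly convex subproblem. Its multipliers are unique by (F2), and they vanish for the dropped constraints. By induction, the two runs coincide. $\square$

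Since no accurate initial matrix is needed, the method can accelerate any globally convergent one. Let
$$e(x):=\|c(x)\|_1+\min_\lambda\|\nabla_x\mathcal L(x,\lambda)\|.$$

**Corollary 4.7.** *Let $\{z_i\}$ be generated by any method. Alongside it, run Algorithm 1 with rule (U), one iteration for each iteration of that method. Start from the current $z_i$ with $B_0=I$. Start afresh whenever the run breaks down or $e(x_k)>k^{-k/3}$ for some $k\ge1$. If $\{z_i\}$ converges to a point satisfying (F1)–(F3), then there are finitely many fresh starts, and $e(x_k)\le k^{-k/3}$ along the last run.*

*Proof.* Otherwise the starting points tend to that limit $x^*$. By Theorem 4.1(ii), a run started close enough to $x^*$ satisfies $e(x_k)\le C\|x_0-x^*\|k^{-k/3}\le k^{-k/3}$ for all $k\ge1$. Such a run is never abandoned, a contradiction. $\square$

For example, $\{z_i\}$ may come from the first-order variant in [9, Section 3]. The combined scheme then keeps that method's global iteration bound, gains an R-superlinear rate, and evaluates no second derivatives.

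## 5 Failure of Q-superlinear convergence

In this section $n=2$, $m=1$, $x=(p,v)$, $\gamma=1/5$ and $H=\operatorname{diag}(1,-1)$. The normalization (3.1) is not used.

**Theorem 5.1.** *For every $\varrho>0$ there are $f,c\in C^\infty(\mathbb R^2)$ and $x_0$ with $\|x_0\|\le\varrho$ such that the following hold.*

*(i) The differences $f-\frac12H[x]$ and $c-v$ vanish to infinite order at the origin, and their $C^3$ norms are at most $\varrho$. In particular, (F1)–(F3) hold at $x^*=0$ with $\lambda^*=0$.*

*(ii) Algorithm 1 with rule (U) and $B_0=\operatorname{diag}(3,1)$ generates $x_k\to0$ with*
$$\sup_k\|B_k\|=\infty,\qquad\limsup_{k\to\infty}\frac{\|x_{k+\ell}\|}{\|x_k\|}=1\quad\text{for every }\ell\ge1.$$

The radius in Theorem 4.1 is uniform over these problems. For small $\varrho$, the example therefore lies within the scope of that theorem.

*Proof.* We first construct points $x_k=(p_k,v_k)$ and vectors $h_k$. We then construct functions with
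$$\nabla f(x_k)=Hx_k+h_k,\qquad c(x_k)=v_k-v_{k+1},\qquad\nabla c(x_k)=e_2, \tag{5.1}$$
where $e_1,e_2$ are the coordinate vectors. For such functions, $y_k=Hs_k+h_{k+1}-h_k$. The algorithm moves from $x_k$ to $x_{k+1}$ exactly when
$$e_1^\top\big(B_k(x_{k+1}-x_k)+Hx_k+h_k\big)=0. \tag{5.2}$$

Write $M_k:=(B_k)_{11}$ and $S_k:=\det B_k/M_k$. If $v_k=v_{k+1}=0$ and $h_k=0$, then $p_{k+1}=(1-1/M_k)p_k$. If also $h_{k+1}=0$, then
$$M_{k+1}=\max\{1,M_k/5\},\qquad S_{k+1}=S_k. \tag{5.3}$$

*Step 1: one block.* The sequence consists of blocks $N=1,2,\dots$. Renumber block $N$ so that it starts at index $-1$, in a state with
$$x_{-1}=(\bar p,0),\quad\bar p>0,\quad h_{-1}=0,\quad M_{-1}\in(5/2,5),\quad S:=S_{-1}\in(0,1].$$
The initial state has this form if we start on the positive $p$-axis. The first step leads to $x_0=(p,0)$, where $p=(1-1/M_{-1})\bar p<\frac45\bar p$.

Given small parameters $\tau=(\tau_1,\dots,\tau_{N+1})$, put $t_1:=\tau_1$ and $t_{i+1}:=\tau_{i+1}t_i^2$. We look for
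$$h_0=t_1z,\qquad x_i=t_i\xi_i,\quad h_i=0\quad(1\le i\le N+1),$$
where $\xi_1=(1,1)$, $\xi_i=(a_i,1)$ for $2\le i\le N$, and $\xi_{N+1}=(1,0)$. The unknowns are $z\in\mathbb R^2$ and $a_2,\dots,a_N$.

For $i\ge1$, the matrix $B_{i+1}$ is the update along $s_i/t_i=\tau_{i+1}t_i\xi_{i+1}-\xi_i$. This makes sense at $\tau=0$. At $\tau=0$, the first two updates are strictly undamped, and $B_0=B_1=\operatorname{diag}(1,S)$. If moreover every $a_i=1$, the next $N$ updates are along $\xi:=(1,1)$. They are strictly damped, since $H[\xi]=0$. Near such points, all the matrices therefore depend smoothly on $\tau$ and on the unknowns.

The secant equations of the two undamped updates read
$$B_0e_1=e_1+\frac{t_1z}{p-\bar p},\qquad p(B_1-H)e_1=t_1\big((B_1-H)\xi_1+z\big).$$
Using them and dividing by powers of the $t_i$, the conditions (5.2) for $k=0,\dots,N$ become
$$\begin{aligned}
e_1^\top B_0\xi_1+\frac{\bar p}{\bar p-p}\,z_1&=0,\\
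\xi_1^\top\big((B_1-H)\xi_1+z\big)&=p\,\tau_2\,e_1^\top B_1\xi_2,\\
e_1^\top(B_i-H)\xi_i&=\tau_{i+1}t_i\,e_1^\top B_i\xi_{i+1}\qquad(2\le i\le N).
\end{aligned} \tag{5.4}$$

At $\tau=0$, the first two equations determine $z$. The others are solved by $a_i=1$. Indeed, $B_{i+1}\xi$ is a convex combination of $H\xi$ and $B_i\xi$, so $e_1^\top B_i\xi=1=e_1^\top H\xi$ by induction.

Along this solution, $B_i[\xi]=5^{1-i}(1+S)$. By (2.2), $M_{i+1}=M_i+4/B_i[\xi]$, and hence
$$M_{i+1}=1+\frac{5^i-1}{1+S}\qquad(1\le i\le N).$$

The Jacobian of (5.4) in the unknowns is triangular at $\tau=0$. Its diagonal entries are $\bar p/(\bar p-p)$, $1$ and $M_i-1$ for $2\le i\le N$, all nonzero. By the implicit function theorem, (5.4) has a solution for all small $\tau$, depending continuously on $\tau$.

At $\tau=0$ we have $M_{N+1}\in(5^N/2,\,5^N)$ and $S_{N+1}=5^{-N}S/M_{N+1}<1$. These strict inequalities persist for small $\tau$. Choose $\tau_1,\tau_2,\dots>0$ successively so small that, in addition,
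$$\|x_{k+1}\|\le\tfrac12\|x_k\|,\qquad\|h_k\|+|v_{k+1}|\le e^{-1/\|x_k\|}\qquad(0\le k\le N). \tag{5.5}$$

From $x_{N+1}$, take $N-1$ steps along the $p$-axis with $h=0$. By (5.3), they lead to a state from which block $N+1$ can start.

*Step 2: the rate.* The norms $\|x_k\|$ decrease to zero, and $M_{N+1}>5^N/2$ in block $N$. So the matrices are unbounded. For fixed $\ell$ and $N>\ell$, relation (5.3) gives
$$\frac{\|x_{N+1+\ell}\|}{\|x_{N+1}\|}\ge\prod_{i=0}^{\ell-1}\big(1-2\cdot5^{\,i-N}\big).$$
This product tends to $1$ as $N\to\infty$.

*Step 3: the functions.* Return to the global numbering, and let $\mathcal P$ be the set of indices with $(h_k,v_{k+1})\ne0$. For $k\in\mathcal P$, the bounds (5.5) hold, and $\|x_k\|\le\frac45\|x_{k-1}\|$. The balls of radius $\|x_k\|/10$ around these points are therefore disjoint, and they contain no other iterate.

Let $\phi$ be a smooth function supported in the unit ball and equal to $1$ near the origin. Put $\phi_k(x):=\phi(10(x-x_k)/\|x_k\|)$ and
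$$f(x):=\tfrac12H[x]+\sum_{k\in\mathcal P}h_k^\top(x-x_k)\,\phi_k(x),\qquad c(x):=v-\sum_{k\in\mathcal P}v_{k+1}\phi_k(x).$$
Then (5.1) holds.

By (5.5), the derivatives of order $j$ of the $k$-th terms are $\mathcal O(\|x_k\|^{-j}e^{-1/\|x_k\|})$. Both sums are thus smooth and flat at the origin. Their $C^3$ norms are at most $\varrho$ if the starting point is small enough. $\square$

## 6 Discussion

Powell's SQP method converges locally, at an R-superlinear rate, under LICQ and second-order sufficiency alone. The damping does not keep the matrices bounded. It does keep them above a fixed multiple of the indefinite Hessian, with a slack that shrinks at most geometrically, and this is enough.

Our results for Algorithm 1 are local, and they do not improve the global bounds of [9]. The radius of convergence depends on $\kappa(B_0)$. We have not proved that the line search method without restarts converges globally, nor that every convergent run is superlinear. The line search results also need penalty parameters that exceed $\|\lambda^*\|_\infty$ by a fixed margin. It remains open whether strict complementarity can be removed from Corollary 4.6, and whether the behavior in Theorem 5.1 can occur with analytic data.

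## References

[1] P. T. Boggs and J. W. Tolle. Sequential quadratic programming. *Acta Numerica*, 4, 1995.

[2] P. T. Boggs, J. W. Tolle and P. Wang. On the local convergence of quasi-Newton methods for constrained optimization. *SIAM J. Control Optim.*, 20, 1982.

[3] R. H. Byrd. An example of irregular convergence in some constrained optimization methods that use the projected Hessian. *Math. Program.*, 32, 1985.

[4] R. H. Byrd and J. Nocedal. A tool for the analysis of quasi-Newton methods with application to unconstrained minimization. *SIAM J. Numer. Anal.*, 26, 1989.

[5] R. H. Byrd and J. Nocedal. An analysis of reduced Hessian methods for constrained optimization. *Math. Program.*, 49, 1991.

[6] R. H. Byrd, R. A. Tapia and Y. Zhang. An SQP augmented Lagrangian BFGS algorithm for constrained optimization. *SIAM J. Optim.*, 2, 1992.

[7] T. F. Coleman and A. R. Conn. On the local convergence of a quasi-Newton method for the nonlinear programming problem. *SIAM J. Numer. Anal.*, 21, 1984.

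[8] F. E. Curtis, L. Guo and D. P. Robinson. A local-linearly convergent algorithm for nonconvex equality-constrained optimization. arXiv:2608.12665, 2026.

[9] N. Dimou and M. J. O'Neill. A sequential cubic programming method with second-order complexity guarantees for equality constrained optimization. arXiv:2604.02747, 2026.

[10] R. Fletcher. A new approach to variable metric algorithms. *Comput. J.*, 13, 1970.

[11] S.-P. Han. Superlinearly convergent variable metric algorithms for general nonlinear programming problems. *Math. Program.*, 11, 1976.

[12] S.-P. Han. A globally convergent method for nonlinear programming. *J. Optim. Theory Appl.*, 22, 1977.

[13] Q. Jin and A. Mokhtari. Non-asymptotic superlinear convergence of standard quasi-Newton methods. *Math. Program.*, 200, 2023.

[14] D. Kraft. A software package for sequential quadratic programming. Report DFVLR-FB 88-28, 1988.

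[15] J. Nocedal and M. L. Overton. Projected Hessian updating algorithms for nonlinearly constrained optimization. *SIAM J. Numer. Anal.*, 22, 1985.

[16] J. Nocedal and S. J. Wright. *Numerical Optimization*. Second edition, Springer, 2006.

[17] M. J. D. Powell. A fast algorithm for nonlinearly constrained optimization calculations. In *Numerical Analysis*, Lecture Notes in Mathematics 630, Springer, 1978.

[18] M. J. D. Powell. The convergence of variable metric methods for nonlinearly constrained optimization calculations. In *Nonlinear Programming 3*, Academic Press, 1978.

[19] A. Rodomanov and Y. Nesterov. New results on superlinear convergence of classical quasi-Newton methods. *J. Optim. Theory Appl.*, 188, 2021.

[20] Y. Yuan. An only 2-step Q-superlinear convergence example for some algorithms that use reduced Hessian approximations. *Math. Program.*, 32, 1985.

## Appendix A Technical Lemma

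**Lemma A.1.** *Fix $h>0$ and $B\succ0$, and put $\kappa:=\kappa(B)$. On the set $\{(s,y):\|s\|=1,\ \|y\|\le h\}$, the map $(s,y)\mapsto\mathcal U(B,s,y)$ is Lipschitz continuous with constant $C\kappa^C$, and $\|\mathcal U(B,s,y)^{-1}\|\le C\kappa^C$. Here $C$ depends only on $h$, $\gamma$ and $n$.*

*Proof.* Call a function on this set *tame* if it is bounded by $C\kappa^C$ and Lipschitz continuous with constant $C\kappa^C$. Sums, products and maxima of tame functions are tame. So is the reciprocal of a tame function that is bounded below by $1/(C\kappa)$.

The entries of $s$, $y$ and $Bs$ are tame, and $B[s]\ge1/\kappa$. Hence
$$\theta=\frac{(1-\gamma)B[s]}{\max\{B[s]-s^\top y,\ (1-\gamma)B[s]\}},\qquad\frac1\sigma=\frac1{\max\{s^\top y,\ \gamma B[s]\}}$$
are tame, as are the entries of $r$. The two claims now follow from (2.2) and (2.4). $\square$
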